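# An Incompressible Hall Fluid from the Exact Vortex Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong proposed that the vortices of a non-relativistic Chern-Simons theory at level $k$ form a fractional quantum Hall fluid. His argument replaces the vortex moduli space by a matrix model with a different metric. We quantise the moduli space with its true metric and prove that the fluid exists at every fixed $k$. No state of $N$ vortices exceeds the filling fraction $\nu=1/(k+1)$ on scales larger than $\sqrt{\log N}$. The density operators obey the algebra of area-preserving diffeomorphisms, up to an error that is small in operator norm. In a harmonic trap the ground state is a uniform disc at filling $\nu$ with Gaussian free field fluctuations, and its edge carries the same current algebra as the matrix model.

## The Introduction

Chern-Simons theories describe the fractional quantum Hall effect in several ways. Susskind used a non-commutative theory for the hydrodynamics of the fluid [1], and Polychronakos truncated it to a matrix model of a finite droplet [2]. Tong [3] argued that this matrix model governs the vortices of Manton's first order Chern-Simons theory [4], and concluded that the vortices form a Hall fluid at $\nu=1/(k+1)$. The link was a D-brane construction [5]. It does not reproduce the true vortex metric, so the conclusion rested on the assumption that the difference does not matter.

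Much has since been learned about the matrix model. Tong and Turner studied its edge modes and quasi-holes [6], and with Dorey they extended it to non-Abelian states [7]. Hu, Li, Ye and Zhou proved that it has a $U(1)$ current algebra at large $N$ [8]. The true moduli space has been quantised on compact surfaces by Romão [9], Eriksson and Romão [10], and Walton [11]. These works identify and count the states. The density of the fluid and its correlations depend on the inner product, and hence on the metric, which is not known explicitly. To our knowledge they have not been derived for the vortices themselves.

In this paper we derive them from the vortex equations. We prove incompressibility of every state, the shape of the droplet, the algebra of densities, the law of the fluctuations and the edge theory. The level $k$ is fixed, so the limit is not semiclassical. The results are stated in the section "The Hall Fluid" and proved in the sections after it.

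Several of the statements have known counterparts for point particles. Incompressibility of the Laughlin phase is due to Lieb, Rougerie and Yngvason [12], and was extended to small scales by Thoma [13]. Gaussian fluctuations of the plasma were proved in [14, 15]. Those theorems concern a two-body Coulomb interaction, whereas the vortex interaction is a non-linear $N$-body one. We borrow three tools from that subject:

- conditioning on all particles but one and applying a maximum principle [13, 16];
- Hörmander's inequality combined with rotational symmetry [17];
- Ward identities and Stein's method [18].

The key new point is that Hörmander's inequality is almost an equality for the vortex density, in every state.

## The Vortex

Manton's model contains a complex scalar $\phi$ and a $U(1)$ gauge field. The first order part of the Lagrangian is
$$\int d^2x\ \Big(i\phi^\dagger \mathcal D_0\phi-\frac{k}{4\pi}\epsilon^{\mu\nu\rho}a_\mu\partial_\nu a_\rho-\mu a_0\Big),$$
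and the static energy is tuned to critical coupling. Vortices feel the condensate as a magnetic field $B=2\pi\mu$. We choose units with $\pi\mu=1$, so that a density $\nu/\pi$ means filling fraction $\nu$.

Fix $k>0$ and let $N\ge2$. The letter $C$ denotes constants that depend only on $k$. We write $\partial=\partial/\partial z$, and unmarked integrals are over the plane.

An $N$-vortex solution is labelled by a monic polynomial $P=\prod_a(z-z_a)$. Its coefficients are global coordinates on the moduli space $\mathcal M_N\cong\mathbb C^N$. With $|\phi|^2=\mu e^u$ and $\rho=\sum_a\delta_{z_a}$, the vortex equations become
$$k\,\partial\bar\partial u=e^u-1+\pi k\rho,\qquad u\to0\ \text{ at infinity}.\tag{1}$$
We use the following standard facts [19, 20]. There is a unique solution, and $u\le0$. The function $\psi=\log|P|^2-u$ is smooth in $z$ and in the coefficients of $P$. At large $z$, $u$ and its derivatives in all these variables decay exponentially, locally uniformly in $P$.

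The flux density is
$$b=\frac{1-e^u}{\pi k}=\frac1\pi\partial\bar\partial\psi=\rho-\frac1\pi\partial\bar\partial u .$$
It satisfies $0\le b\le1/\pi k$ and $\int b=N$. Hence
$$\psi(z)=\int\log|z-y|^2\,b(y)\,d^2y,\qquad|\partial\psi|\le C\sqrt N.\tag{2}$$
The energy density, normalised to have integral $N$, is
$$\varepsilon=\frac1\pi e^u|\partial u|^2+\pi k\,b^2=\frac1\pi\partial\bar\partial(\psi+e^u).\tag{3}$$
We take this as the density of vortices and write $\varepsilon(f)=\int f\varepsilon$. For smooth $f$ whose derivatives grow at most polynomially,
$$\varepsilon(f)=\sum_af(z_a)+\frac1\pi\int(e^u-1-u)\,\partial\bar\partial f,\qquad0\le e^u-1-u\le|u|.\tag{4}$$

**Lemma 1.** *Adding a zero lowers $u$, and so does raising $k$. If $u_1$ is the single vortex at the origin, then*
$$u(z)\ge\sum_au_1\big((z-z_a)/\sqrt N\big).$$
*In particular $\int|u|\le CN^2$.*

*Proof.* In each case, the difference of the two sides is positive and subharmonic on the set where the inequality fails. It vanishes on the boundary of that set and at infinity, so the set is empty. For the first two claims subharmonicity is immediate from (1). For the third, call the summands $s_a\le0$ and their sum $s$. Then
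$$k\partial\bar\partial s-\pi k\rho=\frac1N\sum_a(e^{s_a}-1)\ge e^s-1,$$
so $s-u$ is subharmonic where it is positive. ∎

## The Dynamics

The moduli space is the phase space of the vortices, and its symplectic form is the Kähler form of the $L^2$ metric [4, 9]. We now describe this metric.

A holomorphic tangent vector is a polynomial $\dot P$ of degree less than $N$. A dot denotes the holomorphic derivative along it. Put $\eta=\dot u=\dot P/P-\dot\psi$. Linearising (1) gives
$$k\,\partial\bar\partial\dot\psi=-e^u\eta.\tag{5}$$
On pairs of functions on the plane, define
$$\langle(\eta,\alpha),(\eta',\alpha')\rangle=\frac1\pi\int\big(e^u\eta\bar\eta'+k\,\alpha\bar\alpha'\big),$$
with norm $\|\cdot\|_*$. We identify $\dot P$ with the pair $(\eta,\bar\partial\dot\psi)$, whose entries represent the variations of the scalar and of the gauge field. The $L^2$ metric is then $\|\dot P\|_*^2$ [20]. By (5), tangent vectors are orthogonal to the complex gauge directions $(-\xi,\bar\partial\xi)$ with $\xi\in H^1$.

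Chen and Manton expressed the Kähler potential as a regularised action [21]. We need a different form, as the electrostatic energy of the flux. Write $\partial_a=\partial/\partial z_a$.

**Lemma 2.** *The smooth function*
$$\Phi=\int|z|^2b-\frac k2\iint\log|x-y|^2\,b(x)b(y)\tag{6}$$
*is a Kähler potential for the $L^2$ metric. Moreover*
$$\partial_a\Phi=\bar z_a-k\,\partial\psi(z_a),\qquad\sum_az_a\partial_a\Phi=\varepsilon(|z|^2)-\frac{kN^2}2.\tag{7}$$

*Proof.* By continuity we may assume that the zeros are distinct. Put $\chi=|z|^2-k\psi$, so that $\partial\bar\partial\chi=e^u$. Then
$$\dot\Phi=\int\chi\dot b=\sum_a\dot z_a\,\partial\chi(z_a)-\frac1\pi\int e^u\dot u .$$
The last integral vanishes because $\int(1-e^u)$ is constant. This gives the first formula in (7).

Now take the antiholomorphic derivative along the same vector. Since $\partial\bar\partial\chi(z_a)=0$, the result is $-k\sum_a\dot z_a\overline{\bar\partial\dot\psi(z_a)}$. On the other hand, use (5) and $\bar\partial\eta=-\pi\sum_a\dot z_a\delta_{z_a}-\bar\partial\dot\psi$ to get
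$$\frac1\pi\int e^u|\eta|^2=\frac k\pi\int\bar\partial\eta\;\overline{\bar\partial\dot\psi}=-k\sum_a\dot z_a\overline{\bar\partial\dot\psi(z_a)}-\frac k\pi\int|\bar\partial\dot\psi|^2 .$$
This is Samols' localisation argument [20], and it shows that the complex Hessian of $\Phi$ is $\|\dot P\|_*^2$.

Finally, write $\sum_az_a\partial\psi(z_a)=\int z\,\partial\psi\,(b+\partial\bar\partial u/\pi)$. The first term is $N^2/2$, by (2) and symmetrisation. The second is
$$-\int z\,b\,\partial u=-\frac1{\pi k}\int(e^u-1-u).$$
Comparing with (4) gives the second formula in (7). ∎

For a smooth function $v$, define the pair
$$Y_v=(-v\,\partial u,\,-\pi b\,v).$$
It describes the fields being dragged with velocity $v$, and in general it is not tangent to $\mathcal M_N$. By (3), $\langle Y_v,Y_{v'}\rangle=\varepsilon(v\bar v')$. Differentiating (3) gives
$$\dot\varepsilon=\frac1\pi\,\partial\big(\pi kb\,\bar\partial\dot\psi+e^u\eta\,\bar\partial u\big).$$
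Integrating by parts, we obtain
$$\dot\varepsilon(\bar f)=\langle\dot P,\,Y_{\bar\partial f}\rangle.\tag{8}$$
We also note a bound that holds at every point of $\mathcal M_N$:
$$\|Y_v\|_*^2=\int|v|^2b+\frac1\pi\int(e^u-1)\,\partial\bar\partial|v|^2\le C\|v\|_{H^2}^2.\tag{9}$$

## The Hall Fluid

Kähler quantisation has an ordering ambiguity, namely the choice of volume form. We take the states to be holomorphic $N$-forms with values in the prequantum line bundle, whose norm needs no volume form. Concretely, the Hilbert space $\mathcal H$ consists of the symmetric entire functions $\Psi(z_1,\dots,z_N)$ that are square integrable for the probability measure
$$dm\ \propto\ e^{-\Phi}\,|\Delta|^2\prod_ad^2z_a,\qquad\Delta=\prod_{a<b}(z_a-z_b).\tag{10}$$
This is $e^{-\Phi}$ times Lebesgue measure on the coefficients of $P$. For widely separated vortices, (7) shows that it approaches Laughlin's weight with exponent $k+1$. The Liouville volume would give exponent $k$. So (10) is the ordering that corresponds to the quantum shift of [2, 3], and all our results refer to it.

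By Lemma 1, $\int|z|^2b=\sum_a|z_a|^2+\frac1\pi\int|u|$ differs from $\sum_a|z_a|^2$ by at most $CN^2$. Jensen's inequality bounds the double integral in (6) from above by $N^2\log(4N^{-1}\int|z|^2b)$. So $m$ has Gaussian tails, and $\mathcal H$ contains all symmetric polynomials. They are dense, because homogeneous components of different degrees are orthogonal.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(m)$, and $\Pi$ for the projection onto $\mathcal H$. For normalised $\Psi$, the symbols $\mathbb P_\Psi$ and $\mathbb E_\Psi$ refer to the measure $|\Psi|^2dm$. We drop the subscript when $\Psi=1$. The density operators are
$$T_f=\Pi\,\varepsilon(f)\,\Pi .$$

For $v$ equal to $z$, or smooth with compact support, put
$$X_v=\sum_av(z_a)\partial_a,\qquad A_v=X_v\Phi-\sum_a\partial v(z_a)-\sum_{a<b}\frac{v(z_a)-v(z_b)}{z_a-z_b}.$$
Integration by parts gives the Ward identity
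$$\int X_vG\,dm=\int A_vG\,dm.\tag{11}$$
We use it only when $G$ has polynomial growth, $|\Delta|^2G$ is smooth and $X_vG$ is integrable. There are then no boundary terms, either at infinity or on the diagonals.

The simple harmonic trap $V_0$ of [3] is a multiple of $\varepsilon(|z|^2)$, which is the angular momentum of the vortices (compare [6, 22]). Taking $v=z$ and $G=\Psi\bar\Psi'$ in (11), and using (7), we find
$$T_{|z|^2}=L+\frac{(k+1)N^2+N}2,\qquad L=\sum_az_a\partial_a.\tag{12}$$
The ground state is therefore $\Psi=1$, and the excitation spectrum is exactly that of the matrix model.

To state the results, set
$$\nu=\frac1{k+1},\qquad R^2=(k+1)N,\qquad\mathbb D=\{|z|<R\}.$$
We say that a smooth function $f$ has *scale* $\ell\ge1$ if it is supported in a disc of radius $\ell$, with any centre, and $|\nabla^jf|\le\ell^{-j}$ for $0\le j\le5$. The proofs of Theorems 1 and 2 use only $j\le2$.

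**Theorem 1 (incompressibility).** *There is a function $\Lambda\ge\log N$, defined almost everywhere on $\mathcal M_N$, such that*
$$\mathbb P_\Psi(\Lambda>C\log N+t)\le e^{-t}\tag{13}$$
*for every state $\Psi$ and every $t\ge0$, and such that every $f\ge0$ of any scale satisfies*
$$\varepsilon(f)\le\frac\nu\pi\int f+C\Lambda .$$
*The same bound holds for $\sum_af(z_a)$. In particular, $T_f\le\frac\nu\pi\int f+C\log N$ on all of $\mathcal H$.*

Classically the flux can reach filling $1/k$, and the zeros can pile up without limit. The quantum bound is stronger on both counts. The next theorem shows that it is attained.

**Theorem 2 (the droplet).** *For every state $\Psi$ and every $f$ of scale $\ell$,*
$$\mathbb E_\Psi\Big|\varepsilon(f)-\frac\nu\pi\int_{\mathbb D}f\Big|\le C\sqrt{(L\Psi,\Psi)+N\log N}.$$
*In the ground state the right side can be replaced by $C(\ell\sqrt{\log N}+\log N)$. If in addition $f$ is supported in $|z|\le R/2$, it can be replaced by $C\log N$.*

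**Theorem 3 (hydrodynamics).** *If $f$ and $g$ have scale $\ell$, then in operator norm on $\mathcal H$,*
$$\big\|\,[T_f,T_g]-T_{\bar\partial f\,\partial g-\partial f\,\bar\partial g}\,\big\|\le C\,\frac{\log N}\ell .$$

This is the algebra of area-preserving diffeomorphisms that characterises an incompressible Hall fluid [23]. By Theorem 2 and Stokes' theorem, the ground state expectation of the commutator is
$$\frac\nu{2\pi i}\oint_{\partial\mathbb D}f\,dg+O(\log N/\ell),$$
which is the edge anomaly of a fluid with Hall conductance $\nu/2\pi$ [24].

**Theorem 4 (fluctuations).** *Let $f$ be real and of scale $\ell$, and let $c_n$ be its Fourier coefficients on the circle $\partial\mathbb D$. Put $F=\varepsilon(f)-\mathbb E\,\varepsilon(f)$ and*
$$\sigma^2=\frac\nu{4\pi}\int_{\mathbb D}|\nabla f|^2+\nu\sum_{n\ge1}n|c_n|^2 .$$
*Then for all real $t$,*
$$\big|\mathbb E\,e^{itF}-e^{-\sigma^2t^2/2}\big|\le C(|t|+t^2)\,\frac{\log N}\ell .$$

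This gives a Gaussian free field on all scales $\ell\gg\log N$, both in the bulk and at the edge.

**Theorem 5 (the edge).** *Let $y_n=R^{-n}\sum_az_a^n$. For fixed, finitely supported sequences of non-negative integers $(p_n)$ and $(q_n)$,*
$$\lim_{N\to\infty}\Big(\prod_ny_n^{p_n},\prod_ny_n^{q_n}\Big)=\prod_n\delta_{p_nq_n}\,p_n!\,(\nu n)^{p_n}.$$

For $N\ge L$, the monomials of degree $L$ in the $y_n$ form a basis of the $L$-th excited level. Let $J_{-n}$ be multiplication by $y_n$, and let $J_n$ be its adjoint. Theorem 5 says that their matrices between fixed levels converge to those of the Fock representation of
$$[J_n,J_{n'}]=\nu\,n\,\delta_{n+n',0}.$$
This is the limit, with the same normalisation, that [8] obtains for the operators $R^{-n}\,\mathrm{Tr}\,Z^n$ of the matrix model.

## The Incompressibility

We begin with the effect of adding one vortex. A prime denotes the solution with $z_1$ removed. Thus $\chi'=|z|^2-k\psi'$ satisfies $\partial\bar\partial\chi'=e^{u'}$.

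**Lemma 3.** *We have $|\Phi-\Phi'-\chi'(z_1)|\le C\log N$. For $|z-z_1|\le1$ we also have*
$$u'-u\le-\log|z-z_1|^2+C\log N .$$

*Proof.* Put $d=u'-u\ge0$ and $\beta=b-b'=e^{u'}(1-e^{-d})/\pi k$. Then $0\le\beta\le1/\pi k$ and $\int\beta=1$. Also
$$d(z)=\int\log|z-y|^2\beta(y)\,d^2y-\log|z-z_1|^2,\qquad\int|z-z_1|^2\beta=\frac1\pi\int d\le CN^2 .$$
The logarithmic potential of $\beta$ is at least $-C$, because $\beta$ is bounded. By Jensen's inequality it is at most $\log(2|z-z_1|^2+CN^2)$. This proves the second claim.

The same bounds show that $I=\iint\log|x-y|^2\beta(x)\beta(y)$ satisfies $|I|\le C\log N$, and that $\int\beta d\le C\log N$. From (6),
$$\Phi-\Phi'=\int\chi'\beta-\frac k2I=\chi'(z_1)+\frac1\pi\int e^{u'}d-\frac k2I .$$
Since $d\le(1-e^{-d})(1+d)$, the middle term lies between $0$ and $k(1+\int\beta d)$. ∎

We now compare the vortices with larger ones that have the same zeros. A hat denotes the solution of (1) at level
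$$\kappa=k+1-\frac1N .$$
Lemma 1 gives $\hat u\le u$. Let $\hat u_{(a)}$ be the level $\kappa$ solution with $z_a$ removed. For distinct zeros, define
$$\Lambda=\log N+\max_a|\hat u_{(a)}(z_a)| .$$
This measures how deeply any one vortex sits inside the others.

**Proof of (13).** Fix $z_2,\dots,z_N$, and put
$$U(z)=\log|\Psi(z,z_2,\dots,z_N)|^2+\log|P'(z)|^2-\chi'(z),$$
where $P'=\prod_{a\ge2}(z-z_a)$. For almost every such choice, $0<\int e^U<\infty$. By Lemma 3, the conditional density of $z_1$ satisfies
$$p(z)\le N^C\,e^{U(z)}\Big/\int e^U .$$
Since $\partial\bar\partial U\ge-1$, the function $e^{U(y)+|y-z|^2}$ is subharmonic in $y$. Therefore $e^{U(z)}\le\int_{|y-z|<1}e^U$. It follows that $\sup e^U\le\int e^U$ and that $U\to-\infty$ at infinity.

Now consider
$$M=\log|\Psi(z,z_2,\dots,z_N)|^2+(k+1)\hat\psi'-|z|^2 .$$
We have $M-U=ku'-(k+1)\hat u'$. Since $\hat u'\le u'\le0$, this gives
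$$|\hat u'|\le M-U\le(k+1)|\hat u'| .$$
So $M\to-\infty$ at infinity, and $M$ attains its maximum. At the maximum $\Psi\ne0$, and
$$0\ge\partial\bar\partial M=\frac{k+1}\kappa\,(1-e^{\hat u'})-1 .$$
This forces $e^{\hat u'}\ge\nu/N$ at that point. Hence $\sup M\le\sup U+C\log N$, and
$$p(z)\le N^Ce^{U(z)-\sup M}\le N^Ce^{\hat u'(z)}.\tag{14}$$

The set $\{\hat u'<-1\}$ has area at most $CN$, because $\int(1-e^{\hat u'})\le\pi\kappa N$. So for $t\ge1$, the conditional probability that $|\hat u'(z_1)|>t$ is at most $N^Ce^{-t}$. A union bound over $a$ gives (13). ∎

In particular, $\mathbb E_\Psi\Lambda^2\le C\log^2N$ in every state. The next lemma is deterministic.

**Lemma 4.** *For every disc $D$ of radius $\ell\ge1$,*
$$\int_D|u|\le\int_D|\hat u|\le C\Lambda\ell^2,\qquad\int|\hat u|\le C\Lambda N,\qquad0\le u-\hat u\le C\Lambda.\tag{15}$$

*Proof.* By Lemma 1 and (2),
$$\hat u_{(a)}(z_a)\le\hat u_1(z_a-z_b)\le\log|z_a-z_b|^2+C\qquad(b\ne a).$$
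So the least distance $s$ between two zeros satisfies $s^2\ge e^{-\Lambda-C}$. Choose $\delta=e^{-C_1\Lambda}$, with $C_1=C_1(k)$ large enough that $\delta\le\min(1,s)/4N$.

On the disc $|z-z_a|\le\delta$, the gradient of $\hat u_{(a)}=\sum_{b\ne a}\log|z-z_b|^2-\hat\psi_{(a)}$ is at most $C(N/s+\sqrt N)$. Hence $|\hat u_{(a)}|\le\Lambda+C$ there. Lemma 3, at level $\kappa$, then gives
$$|\hat u|\le C\Lambda+\log\big(\delta^2/|z-z_a|^2\big)$$
on this disc. Outside these $N$ discs, $|\hat u|$ is subharmonic and tends to zero at infinity, so it is at most $C\Lambda$. Thus everywhere
$$|\hat u|\le C\Lambda+\sum_a\log_+\frac{\delta^2}{|z-z_a|^2}.$$
The last sum has integral $\pi N\delta^2\le1$. This gives the first bound in (15).

The second bound follows from $\min(|\hat u|,C\Lambda)\le(1+C\Lambda)(1-e^{\hat u})$. The third is already proved outside the small discs. It extends into them because $u-\hat u=\hat\psi-\psi$ has gradient at most $C\sqrt N$. ∎

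**Proof of Theorem 1.** Define the smoothed density
$$\tilde\rho=\frac\nu\pi(1-e^{\hat u})=\kappa\nu\,\hat b .$$
It satisfies $0\le\tilde\rho\le\nu/\pi$ and $\int|\hat b-\tilde\rho|=\nu$. Use (4), the relation $\rho=\hat b+\partial\bar\partial\hat u/\pi$, and (15). For $f$ of any scale they give
$$\Big|\varepsilon(f)-\int f\tilde\rho\Big|+\Big|\sum_af(z_a)-\int f\tilde\rho\Big|\le C\Lambda.\tag{16}$$
Together with (13), this proves the theorem. ∎

## The Droplet

The ground state has almost the smallest second moment that Theorem 1 allows. This determines its shape.

**Proof of Theorem 2.** Let $\rho_0=\frac\nu\pi1_{\mathbb D}$. The difference $\tilde\rho-\rho_0$ has the same sign as $|z|^2-R^2$, and its integral is $-\nu$. Hence
$$\int\big||z|^2-R^2\big|\,|\tilde\rho-\rho_0|=\int|z|^2\tilde\rho-\frac{(k+1)N^2}2+N .$$
By (4) and (15),
$$\int|z|^2\tilde\rho\le\int|z|^2\hat b=\sum_a|z_a|^2+\frac1\pi\int|\hat u|\le\varepsilon(|z|^2)+C\Lambda N .$$
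Taking expectations and using (12), we obtain
$$\mathbb E_\Psi\int\big||z|^2-R^2\big|\,|\tilde\rho-\rho_0|\le(L\Psi,\Psi)+CN\log N.\tag{17}$$
Call the right side $S$. The region $\big||z|^2-R^2\big|<\sqrt S$ has area at most $2\pi\sqrt S$. Treating it and its complement separately gives $\mathbb E_\Psi\int|\tilde\rho-\rho_0|\le C\sqrt S$. With (16), this is the first claim.

In the ground state, $\mathbb E|\tilde\rho-\rho_0|$ is a radial function. We split its integral over a disc of radius $\ell$ into three parts.

- The part with $|z|\le R/2$ is at most $C\log N$, by (17).
- The part with $\big||z|-R\big|\le\sqrt{\log N}$ comes from a region of area at most $C\ell\sqrt{\log N}$, and the integrand is bounded.
- In the remaining part, the weight in (17) is at least $R\sqrt{\log N}$, and the disc covers at most a fraction $2\ell/R$ of each circle about the origin. This part is therefore at most $C\ell\sqrt{\log N}$.

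With (16), this proves the other two claims. ∎

## The Hydrodynamics

There are two ways to move vortices with a slowly varying velocity $v$. One can move the zeros, which gives $X_v$, or drag the fields, which gives $Y_v$. We first show that these nearly agree. Write $[v]=\|\nabla v\|_{H^2}$.

**Lemma 5.** *For smooth, compactly supported $v$ and distinct zeros,*
$$\|X_v-Y_v\|_*^2+\sum_a|\bar\partial v(z_a)|^2\le C\Lambda^2[v]^2 .$$

*Proof.* Let $v^*(z)$ be the supremum of $|\nabla v|$ on the unit disc about $z$. Sobolev's inequality gives $\|v^*\|_2\le C[v]$. By (16), any disc of radius $2$ contains at most $C\Lambda$ zeros. So the sum in the lemma is at most $C\Lambda\|v^*\|_2^2$. We estimate the first term in three steps.

*Step 1: a representative of $X_v$ close to $Y_v$.* Let $\theta$ be a smooth cutoff that equals $1$ for $|z|\le\frac12$ and vanishes for $|z|\ge1$. Put $\theta_a=\theta(z-z_a)$, and define
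$$r=\partial u-\sum_a\frac{\theta_a}{z-z_a},\qquad\xi=v\,r-\sum_a\frac{(1-\theta_a)\,v(z_a)}{z-z_a}.$$
Both functions are smooth. We claim that $|r|\le C\Lambda$. On the disc of radius $2$ about a given point, subtract from $u$ the terms $\log|z-z_a|^2$ of the zeros in that disc. What remains has bounded Laplacian, and by (15) its $L^1$ norm is at most $C\Lambda$. The interior gradient estimate and the bound on the number of zeros give the claim.

The vector $X_v$ has $\dot P/P=-\sum_av(z_a)/(z-z_a)$. Set $W=(\dot P/P-\xi,\ \bar\partial\xi)$. The function $\xi-\dot\psi$ is smooth, and it equals $\eta$ outside a compact set. So $W-X_v$ is a complex gauge direction.

Put $q_a=(v(z)-v(z_a))/(z-z_a)$. Since $\bar\partial r=-\pi b-\sum_a\bar\partial\theta_a/(z-z_a)$, we find
$$W-Y_v=\Big(\sum_a\theta_aq_a,\ \ r\,\bar\partial v-\sum_aq_a\,\bar\partial\theta_a\Big).$$
Both entries are bounded by $C\Lambda v^*$. Hence $\|W-Y_v\|_*\le C\Lambda[v]$.

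*Step 2: a gap for the gauge directions.* The smooth function $y=1+u-\hat u$ lies between $1$ and $C\Lambda$, by (15). It satisfies
$$(-k\partial\bar\partial+e^u)\,y=1-e^u-\frac k\kappa(1-e^{\hat u})+e^uy\ \ge\ 1-\frac k\kappa\ \ge\ \frac1{2k+1}.$$
Substituting $\zeta=y\cdot(\zeta/y)$ in the quadratic form gives, for every $\zeta\in H^1$,
$$\pi\|(-\zeta,\bar\partial\zeta)\|_*^2\ge\int\frac{(-k\partial\bar\partial+e^u)y}{y}\,|\zeta|^2\ge\frac{\|\zeta\|_2^2}{C\Lambda}.$$
Integration by parts also gives
$$\langle Y_v,(-\zeta,\bar\partial\zeta)\rangle=\frac1\pi\int v\,\partial\big((e^u-1)\bar\zeta\big)=\frac1\pi\int(1-e^u)\,\bar\zeta\,\partial v .$$
So $|\langle Y_v,\gamma\rangle|\le C\sqrt\Lambda\,[v]\,\|\gamma\|_*$ for every gauge direction $\gamma$.

*Step 3: conclusion.* Take $\gamma=W-X_v$. It is orthogonal to $X_v$, so
$$\|\gamma\|_*^2=\langle W-Y_v,\gamma\rangle+\langle Y_v,\gamma\rangle\le C\Lambda[v]\,\|\gamma\|_* .$$
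The triangle inequality now gives $\|X_v-Y_v\|_*\le C\Lambda[v]$. ∎

We next use Hörmander's inequality [25], in the following form. Let $\Phi$ be smooth and strictly plurisubharmonic on $\mathbb C^N$, and let $dm$ be a multiple of $e^{-\Phi}$ times Lebesgue measure. Then every smooth $G\in L^2(m)$ satisfies
$$\|(1-\Pi)G\|^2\le\int|\bar\partial G|^2\,dm,\tag{18}$$
where the length of the form $\bar\partial G$ is measured by the complex Hessian of $\Phi$. By Lemma 2, this Hessian is the vortex metric. So (8) gives, for a normalised polynomial state,
$$\|(1-\Pi)\,\varepsilon(f)\Psi\|^2\le\mathbb E_\Psi\|Y_{\bar\partial f}\|_*^2.\tag{19}$$

The next lemma shows that (19) is almost sharp, and identifies the vector on its left side. Put $D_v\Psi=A_v\Psi-X_v\Psi$. Applying (11) to $\Psi\bar G$ gives
$$(D_v\Psi,G)=\int\Psi\,X_v\bar G\,dm.\tag{20}$$
In particular, $D_v\Psi$ is orthogonal to $\mathcal H$.

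**Lemma 6.** *Let $f$ be smooth with compact support, and put $v=\bar\partial f$. Every normalised polynomial state satisfies*
$$\|(1-\Pi)\,\varepsilon(f)\Psi-D_v\Psi\|\le C\,[v]\log N .$$

*Proof.* Put $w=\bar v\,\bar\partial v$. Away from the diagonals, direct differentiation and Lemma 2 give
$$X_v\bar A_v=\|X_v\|_*^2+\sum_a|\bar\partial v(z_a)|^2+\bar A_w,\qquad X_v\overline{X_v\Psi}=\overline{X_w\Psi}.$$
The function $|\Delta|^2\bar A_v$ is smooth, and $\|X_v\|_*^2$ is integrable against $|\Psi|^2dm$ by Lemma 5 and (9). We may therefore take $G=D_v\Psi$ in (20). The terms containing $w$ add up to $(\Psi,D_w\Psi)$, which vanishes. Hence
$$\|D_v\Psi\|^2=\mathbb E_\Psi\Big[\|X_v\|_*^2+\sum_a|\bar\partial v(z_a)|^2\Big].$$
By (20) and (8), the cross term is
$$\big(D_v\Psi,(1-\Pi)\varepsilon(f)\Psi\big)=\big(D_v\Psi,\varepsilon(f)\Psi\big)=\mathbb E_\Psi\langle X_v,Y_v\rangle .$$
Expanding the square and using (19), we obtain
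$$\|(1-\Pi)\varepsilon(f)\Psi-D_v\Psi\|^2\le\mathbb E_\Psi\Big[\|X_v-Y_v\|_*^2+\sum_a|\bar\partial v(z_a)|^2\Big].$$
Now apply Lemma 5 and (13). ∎

**Proof of Theorem 3.** The operators involved are bounded, so it is enough to estimate matrix elements between normalised polynomial states $\Psi$ and $\Psi'$. We have
$$(T_gT_f\Psi,\Psi')=\big(\varepsilon(g)\varepsilon(f)\Psi,\Psi'\big)-\big((1-\Pi)\varepsilon(f)\Psi,\,(1-\Pi)\varepsilon(\bar g)\Psi'\big).$$
Put $v=\bar\partial f$, so that $[v]\le C/\ell$. By (9) and (19), both $\|Y_{\bar\partial\bar g}\|_*$ and $\|(1-\Pi)\varepsilon(\bar g)\Psi'\|$ are at most $C$.

Apply Lemma 6, then (20) and (8), and then Lemma 5. Up to errors $O(\log N/\ell)$, the last inner product above equals in turn
$$\big(D_v\Psi,\varepsilon(\bar g)\Psi'\big)=\int\Psi\bar\Psi'\,\langle X_v,Y_{\bar\partial\bar g}\rangle\,dm\qquad\text{and}\qquad\int\Psi\bar\Psi'\,\varepsilon(\bar\partial f\,\partial g)\,dm .$$
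The final expression is $(T_{\bar\partial f\,\partial g}\Psi,\Psi')$. Exchange $f$ and $g$ and subtract. ∎

## The Fluctuations

In the ground state, rotational symmetry tells us the holomorphic part of $\varepsilon(f)$. Lemma 6 supplies the rest.

**Proof of Theorem 4.** Expand $f=\sum_nf_n$ in angular modes about the origin, with $f_n(e^{i\alpha}z)=e^{in\alpha}f_n(z)$. Put
$$h=\tfrac12f_0+\sum_{n<0}f_n,\qquad v=\bar\partial h,$$
so that $f=h+\bar h$. Rotations preserve each norm $\|\nabla^j\cdot\|_2$, so the modes are orthogonal in each of them. Thus $\|\nabla^jh\|_2\le C\ell^{1-j}$ for $j\le5$. It follows that $[v]\le C/\ell$. The inequality $\|q\|_\infty^2\le C\|q\|_2\|\nabla^2q\|_2$ also gives $|\nabla^jv|\le C\ell^{-1-j}$ for $j\le2$.

The function $\varepsilon(h)$ has no component of positive angular momentum, so $\Pi\,\varepsilon(h)=\mathbb E\,\varepsilon(h)$. Lemma 6, applied to $h$ with $\Psi=1$, gives
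$$\|F-A_v-\bar A_v\|\le C\log N/\ell.\tag{21}$$

By (8), (9) and Lemma 5, $X_vF=\varepsilon(v\,\partial f)+O(\Lambda/\ell)$. Theorem 2 applies to $\ell^2v\,\partial f/C$, and so
$$\mathbb E\,\big|2\,\mathrm{Re}\,X_vF-s^2\big|\le C\frac{\log N}\ell,\qquad s^2=\frac{2\nu}\pi\,\mathrm{Re}\int_{\mathbb D}\bar\partial h\,\partial f.\tag{22}$$
Orthogonality of the modes on each circle gives
$$s^2=\frac\nu\pi\int_{\mathbb D}\Big(|\bar\partial f_0|^2+2\sum_{n<0}|\bar\partial f_n|^2\Big).$$
Stokes' theorem gives $\int_{\mathbb D}(|\bar\partial f_n|^2-|\partial f_n|^2)=-\pi n|c_n|^2$. Since $f_{-n}=\bar f_n$ and $|\bar\partial f|^2=\frac14|\nabla f|^2$, we conclude that $s^2=\sigma^2$.

Let $\varphi(t)=\mathbb E\,e^{itF}$. By (21), the Ward identity (11) and its conjugate, and (22),
$$\begin{aligned}\varphi'(t)&=i\,\mathbb E\big[(A_v+\bar A_v)e^{itF}\big]+O(\log N/\ell)\\&=-t\,\mathbb E\big[2\,\mathrm{Re}(X_vF)\,e^{itF}\big]+O(\log N/\ell)\\&=-\sigma^2t\,\varphi(t)+O\big((1+|t|)\log N/\ell\big).\end{aligned}$$
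Integrating from $\varphi(0)=1$ proves the theorem. ∎

## The Edge

By (4), $y_n=\varepsilon((z/R)^n)$. To deduce Theorem 5 from Theorem 4, we must bound the moments of $y_n$ and cut off the test function. In this section constants may also depend on the fixed indices.

**Proof of Theorem 5.** For $\Psi=1$, the function $M$ in (14) is $(k+1)\hat\psi'-|z|^2$. Since $U\le M$, (14) and (2) give
$$p(z)\le N^Ce^{M(z)-M(0)}\le N^Ce^{C\sqrt N|z|-|z|^2}.$$
So each moment of $\lambda=\max_a|z_a|/R$ is bounded uniformly in $N$. By (4) and Lemma 1,
$$Q_j:=\frac1N\,\varepsilon(|z/R|^{2j})\le C(1+\lambda^2)^j .$$
Hence the $Q_j$ also have bounded moments.

For $q\ge1$, the function $\bar y_n^{\,q}$ is orthogonal to $\mathcal H$. So (18) and (8) give
$$\mathbb E|y_n|^{2q}\le q^2n^2\nu\;\mathbb E\big[|y_n|^{2q-2}Q_{n-1}\big].$$
By Hölder's inequality, every moment of $y_n$ is bounded uniformly in $N$.

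Let $\vartheta$ be a fixed smooth radial function of $z/R$ that equals $1$ for $|z|\le2R$ and vanishes for $|z|\ge3R$. Put $g_n=(1-\vartheta)(z/R)^n$. The function $\varepsilon(\bar g_n)$ has negative angular momentum, so it is orthogonal to $\mathcal H$. Then (18), (8) and the Cauchy–Schwarz inequality give
$$\mathbb E|\varepsilon(g_n)|^2\le\mathbb E\,\varepsilon(|\partial g_n|^2)\le C\,(\mathbb E\,Q_{2n})^{1/2}\Big(\frac1N\,\mathbb E\int_{|z|>2R}\varepsilon\Big)^{1/2}.$$
The last factor tends to zero. This follows from Theorem 2, applied to a cutoff that equals $1$ on $\mathbb D$ and is supported in $|z|\le2R$.

For any finite set of complex coefficients $\alpha_n$, the function
$$f=2\,\mathrm{Re}\sum_n\alpha_n\,\vartheta\,(z/R)^n$$
is a fixed multiple of a function of scale $3R$. It has $\mathbb E\,\varepsilon(f)=0$ and $\sigma^2=2\nu\sum_nn|\alpha_n|^2$. By Theorem 4, the $y_n$ therefore converge jointly in law to independent circular complex Gaussians of variance $\nu n$. Their moments are bounded, so all mixed moments converge too. The Gaussian moments are those stated in the theorem. ∎

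## The End

We have shown that critically coupled Chern-Simons vortices, quantised with their exact metric, form an incompressible fluid at filling $1/(k+1)$. The matrix model of [2, 3] is not needed for this conclusion. It gives the correct excitation spectrum at every $N$, and the correct edge algebra as $N\to\infty$.

Our starting point is the quantum mechanics on the moduli space, and we have not constructed the full quantum field theory. We have also fixed the ordering (10). The Liouville and half-form prescriptions insert a power of the determinant of the metric, and treating them would require estimates that we have not proved.

Two further questions remain open. The charge and Berry phase of a single quasi-hole, computed for the matrix model in [6], require control of the density to better than the $O(\log N)$ error in Theorem 1. For $U(p)$ vortices one expects the non-Abelian current algebra of [7]. Hörmander's inequality should still apply there, but our scalar maximum principles would need a replacement.
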